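\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Assumption}{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{L_{\mathrm{cut}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
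\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of the boundedness of isomerization paths]{A Short Proof of the Boundedness of Isomerization Paths for Non- and Semirelativistic Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns isomerizations of a molecule made of two rigid neutral parts. Anapolitanos, Olivieri and Zalczer proved, under conditions on the leading multipole moments, that the activation energy can be approached by paths along which the two parts remain within a fixed distance. We give a short and self-contained proof of their theorem, for both non-relativistic and semirelativistic electrons. A volume-preserving twist of the ground state yields the leading term of the energy and the required derivative bounds from a single estimate. It follows that, at a large fixed distance, all sublevel sets of the energy above the dissociation threshold are connected.
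\end{abstract}

\maketitle
\tableofcontents

In the Born--Oppenheimer picture, two isomers are two local minima of the electronic ground state energy, seen as a function of the nuclear positions. A reaction is a path from one to the other, and the least energy at which such a path exists is a mountain pass level. Since the nuclei range over a non-compact set, it is conceivable that this level can only be approached by pulling the molecule further and further apart. Lewin conjectured that this does not occur for neutral molecules.

The case of two rigid submolecules has been studied in a series of works. Lewin treated two dipoles in~\cite{Lewin04} and a single moving atom in~\cite{Lewin06}. In~\cite{AL}, Anapolitanos and Lewin included higher multipoles, for non-relativistic molecules with irreducible ground state eigenspaces. In~\cite{AOZ}, Anapolitanos, Olivieri and Zalczer weakened the irreducibility assumption and covered the semirelativistic kinetic energy. Their main theorem, \cite[Theorem~1.12]{AOZ}, is the subject of this paper.

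The proof in~\cite{AOZ} has several layers. It extends the HVZ and Zhislin theorems to semirelativistic molecules. It expands the energy to the van der Waals order, using corrected trial states and the Feshbach map. It then differentiates the square root of a distorted Laplacian, by means of resolvent integrals, iterated commutators and elliptic regularity. Finally, it imports from~\cite{AL} a descent lemma for local pseudo-minima and two propositions on multipolar interactions, which it describes as the hardest part of~\cite{AL}.

Here we prove the same theorem without using any result of these papers. The simplifications are the following.
\begin{itemize}
\item We move the electrons by a flow that preserves volume, and we write the semirelativistic kinetic energy as a double integral. The flow then acts only on the distances between pairs of points, so that only scalar functions have to be differentiated.
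\item We apply this flow to the true ground state. One orthogonal decomposition then gives the energy and its two derivatives at once. No Feshbach map or corrected trial state appears.
\item Every component of a sublevel set contains a true local minimum. This remark replaces pseudo-minima and the descent lemma.
\item The three interactions involving a dipole are handled together, using only that a multipole potential is harmonic and homogeneous. For two quadrupoles, connectedness is reduced to one well-chosen orientation of the second molecule.
\item The neutrality assumption of the theorem already implies that each submolecule binds its electrons. Zhislin's theorem is therefore not needed.
\end{itemize}
The van der Waals expansion, which is a separate result of~\cite{AOZ}, is neither used nor reproved.

Several ideas are inherited. Cutting a path at a fixed distance goes back to~\cite{Lewin04}. The plan of descending to minima and joining them where the multipolar interaction is negative is from~\cite{AL}, as is the device of touching the energy from above by a smooth function. Moving the electrons with the nuclei by a diffeomorphism is Hunziker's method~\cite{Hunziker}. It was brought to this problem in~\cite{AOZ}, from which we also take the use of polarization for degenerate ground states. The localization arguments are those of~\cite{MS,AS,BHHV}, and a variational alternative to the Feshbach map was used for the static problem in~\cite{BHHV}.

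Section~\ref{sec:model} states the theorem and derives it from two propositions, which are proved in Sections~\ref{sec:quantum} and~\ref{sec:classical}. The appendices state the classical formulas that we quote and prove the standard spectral facts that we need.

\section{Model and main result}\label{sec:model}

\subsection{The molecular Hamiltonian}

For $n\geq0$ electrons, and nuclei of charges $\cZ=(Z_m)$, $Z_m\in\mathbb N$, at distinct points $Y=(y_m)$ of $\R^3$, let
\[
H_n(Y,\cZ):=\sum_{i=1}^nT_i-\sum_{i,m}\frac{\alpha Z_m}{|x_i-y_m|}+\sum_{i<i'}\frac{\alpha}{|x_i-x_{i'}|}+\sum_{m<m'}\frac{\alpha Z_mZ_{m'}}{|y_m-y_{m'}|}.
\]
Here $\alpha>0$, and $T_i$ is one of the following operators, acting on $x_i$:
\[
T=-\tfrac12\Delta,\quad s:=1\quad\textbf{(NR)},\qquad\qquad T=\sqrt{1-\Delta}-1,\quad s:=\tfrac12\quad\textbf{(SR)}.
\]
In the \textbf{(SR)} case we assume, as in~\cite{AOZ}, that $\alpha Z_m<2/\pi$ for all $m$. The Hamiltonian acts in $L^2((\R^3\times\{\pm\frac12\})^n)$, whose norm is written $\|\cdot\|$. It is always understood as a form on the Sobolev space $H^s$, see~\eqref{eq:form}. It commutes with the orthogonal projection $Q_n$ onto antisymmetric functions, and $E_n(Y,\cZ)$ denotes the bottom of its spectrum on the range of $Q_n$. If two nuclei coincide, we set $E_n(Y,\cZ)=+\infty$.

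\subsection{Two rigid submolecules}

Fix two sets of nuclei $(Y_k,\cZ_k)$, $k=1,2$, with total charges $N_k$, and let $N:=N_1+N_2$. A configuration is a pair $\tau=(L,g)$, with $L>0$ and $g=(U,V)\in G:=\SO(3)\times\SO(3)$. Its nuclei are at $Y(\tau):=(UY_1,\,VY_2+Le_1)$ and have charges $\cZ:=(\cZ_1,\cZ_2)$. We write
\[
H_\tau:=H_N(Y(\tau),\cZ),\qquad \cE_\tau=\cE_L(g):=E_N(Y(\tau),\cZ).
\]
The mountain pass level between two configurations $\tau_0$ and $\tau_1$ is
\[
\boxed{c:=\inf_{\tau(\cdot)}\ \sup_{t\in[0,1]}\cE_{\tau(t)},}
\]
where $\tau(\cdot)$ runs over the continuous paths from $\tau_0$ to $\tau_1$. A sequence of such paths is \emph{min-maxing} if the suprema converge to $c$.

For the isolated submolecules, we put
\[
H^{(k)}:=H_{N_k}(Y_k,\cZ_k),\qquad E^{(k)}_n:=E_n(Y_k,\cZ_k),\qquad E_\infty:=E^{(1)}_{N_1}+E^{(2)}_{N_2}.
\]

\begin{Assumption}\textbf{\textup{(Neutr)}}
For every $n\in\{0,\dots,N\}$ other than $N_1$, we have $E^{(1)}_n+E^{(2)}_{N-n}>E_\infty$.
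\end{Assumption}

The following consequences of this condition are proved in Appendix~\ref{app:isolated}.

\begin{lemma}[The isolated submolecules]\label{lem:isolated}
Assume \textbf{\textup{(Neutr)}}.
\begin{itemize}
\item[(a)] If $m+n\leq N$ and $(m,n)\neq(N_1,N_2)$, then $E^{(1)}_m+E^{(2)}_n>E_\infty$.
\item[(b)] On antisymmetric functions, $E^{(k)}_{N_k}$ is an isolated eigenvalue of $H^{(k)}$, with a finite-dimensional eigenspace $\cG_k$. There is $a>0$ such that $e^{a|x|}\Phi\in H^s$ for all $\Phi\in\cG_k$.
\end{itemize}
\end{lemma}

\subsection{Multipole moments and the main theorem}

The $2^n$-pole moment of a rapidly decaying measure $\rho$ on $\R^3$ is the symmetric traceless tensor
\[
\cM^{(n)}_\rho:=\frac{(-1)^n}{n!}\int|x|^{2n+1}\,\nabla^n\frac1{|x|}\,\dd\rho(x).
\]
The moments of a normalized $\Phi\in\cG_k$ are those of its charge distribution, that is, of the nuclear point charges minus the electronic density of $\Phi$. Let $n_k\geq1$ be the order of the first non-zero moment, and let $\cM_k$ be this moment.

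\begin{Assumption}\textbf{\textup{(Poles-lead)}}
For $k=1,2$, all normalized $\Phi\in\cG_k$ give the same $n_k$ and the same $\cM_k$.
\end{Assumption}

\begin{theorem}[{\cite[Theorem~1.12]{AOZ}}]\label{thm:main}
Assume \textbf{\textup{(Neutr)}}, \textbf{\textup{(Poles-lead)}} and $n_1+n_2<5$. If $n_k=3$ for some $k$, assume in addition that
\begin{equation}\label{eq:octopole}
\cM_k(v,\cdot,\cdot)\neq0\quad\text{for all }v\in\R^3\setminus\{0\}.
\end{equation}
Then, for any $\tau_0$ and $\tau_1$, there are $\lk>0$ and a min-maxing sequence of paths $(L_n(t),U_n(t),V_n(t))$ with $L_n(t)\leq\lk$ for all $n$ and $t$.
\end{theorem}

In~\cite{AOZ} the end points are local minima of the energy, but this plays no role. The hypotheses of the theorem are in force from now on.

\subsection{Proof of Theorem~\ref{thm:main}}

For tensors $M$ and $M'$ of orders $n$ and $m$, let
\[
\cF^{(n,m)}(M,M'):=\frac{(-1)^n\alpha}{(2n-1)!!\,(2m-1)!!}\ (M\otimes M')\cdot\nabla^{n+m}\frac1{|z|}\bigg|_{z=e_1},
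\]
where the dot is the contraction of all indices. With the natural action of rotations on tensors, the leading multipolar interaction is $L^{-p}F$, where
\[
\boxed{F(U,V):=\cF^{(n_1,n_2)}(U\cM_1,V\cM_2),\qquad p:=n_1+n_2+1\in\{3,4,5\}.}
\]
A \emph{direction} is a pair $(A_1,A_2)$ of real antisymmetric $3\times3$ matrices of norm at most one. It defines a curve $g_t:=(e^{tA_1}U,e^{tA_2}V)$ through $g=(U,V)$. Positive constants $C,d,\gamma$ may change from line to line. Like those implicit in $O(\cdot)$, they never depend on $L$, $g$ or the direction.

\begin{proposition}[The energy at large distance]\label{prop:quantum}
For $L$ large, $\cE_L$ is continuous on $G$ and
\begin{equation}\label{eq:expansion}
\cE_L=E_\infty+L^{-p}F+O(L^{-p-1}).
\end{equation}
If $g$ is a local minimum of $\cE_L$, then, in every direction,
\begin{equation}\label{eq:almoststable}
\big|\partial_tF(g_t)|_{t=0}\big|\leq\frac CL,\qquad\partial_t^2F(g_t)|_{t=0}\geq-\frac CL.
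\end{equation}
\end{proposition}

We call a point \emph{stable} for a smooth function if it is a critical point with positive semidefinite Hessian. The next statement is a qualitative form of the two multipole propositions of~\cite{AL}.

\begin{proposition}[The multipolar interaction]\label{prop:classical}
The open set $\{F<0\}\subset G$ is connected and contains all stable points of $F$.
\end{proposition}

Granting these two propositions, we prove the theorem.

\subsubsection*{\bf Step 1. Locating the local minima}
The stable points of $F$ form a compact subset of $\{F<0\}$. Cover it by the interiors of finitely many closed balls contained in $\{F<0\}$, and join these balls by paths in $\{F<0\}$. This gives a compact connected set $\cK\subset\{F<0\}$ whose interior contains all stable points. For $L$ large,
\begin{equation}\label{eq:K}
\cE_L<E_\infty\text{ on }\cK,\qquad\text{and every local minimum of $\cE_L$ lies in $\cK$.}
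\end{equation}
The first claim follows from~\eqref{eq:expansion}. The second holds because, by~\eqref{eq:almoststable}, every accumulation point of local minima as $L\to\infty$ is stable for $F$.

\subsubsection*{\bf Step 2. Connectedness of the sublevel sets}
Let $L$ be large and let $\lambda>E_\infty$ be arbitrary. Consider a component $\cO$ of the open set $\{\cE_L<\lambda\}\subset G$. Since $\cE_L=\lambda$ on $\partial\cO$, the minimum of $\cE_L$ over $\overline\cO$ is attained in $\cO$, and it is a local minimum of $\cE_L$. By~\eqref{eq:K}, $\cO$ meets $\cK$, and hence contains it. There is thus only one component. Being open in a manifold, $\{\cE_L<\lambda\}$ is path connected.

\subsubsection*{\bf Step 3. Cutting the paths}
We may assume that $c$ is finite, since otherwise any fixed path will do. Take $\lk$ large, and in particular larger than the distances in $\tau_0$ and $\tau_1$. For each $n$, choose a path with energy below $c+1/n$.

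If $c<E_\infty$, then~\eqref{eq:expansion} allows us to assume that $\min\cE_{\lk}>c$. For large $n$ the path then never reaches $L=\lk$.

If $c\geq E_\infty$ and the path reaches $L=\lk$, consider the first and the last time at which it does. By Step~2, the orientations at these two times can be joined inside $\{\cE_{\lk}<c+1/n\}$. Replace the part of the path between them by this connection, at the constant distance $\lk$. The new path has $L\leq\lk$ and energy below $c+1/n$.\qed

\section{Proof of Proposition~\ref{prop:quantum}: twisting the ground state}\label{sec:quantum}

Fix $\tau=(L,g)$ with $L$ large, and fix a direction. Let $o_1:=0$ and $o_2:=Le_1$ be the centers of the submolecules. The nuclei lie within distance $L/32$ of their center. Throughout this section $j\in\{0,1,2\}$, and $F^{(j)}:=\partial_t^jF(g_t)|_{t=0}$.

\subsection{The twist}

Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$. Define
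\[
\phi_t(x):=o_k+e^{t\chi(|x-o_k|/L)A_k}(x-o_k)\quad\text{if }|x-o_k|\leq L/3,\quad k=1,2,
\]
and $\phi_t(x):=x$ elsewhere. This map rotates each sphere $|x-o_k|=r\leq L/3$. It therefore preserves volume and has inverse $\phi_{-t}$. It is a rigid rotation on the ball $B_k:=\{|x-o_k|<L/4\}$, so it carries the nuclei of $(L,g)$ to those of $(L,g_t)$. The map $\Psi\mapsto\Psi_t$, where
\[
\Psi_t(x_1,\dots,x_N):=\Psi(\phi_{-t}(x_1),\dots,\phi_{-t}(x_N))
\]
with spins unchanged, is unitary and preserves $H^s$ and antisymmetry. For $|t|\leq1$ we define on $H^s$ the permutation invariant Hermitian forms
\[
q_t(\Psi,\Psi'):=\big\langle\Psi_t,(H_{(L,g_t)}-E_\infty)\Psi'_t\big\rangle,\qquad q^{(j)}:=\partial_t^jq_t|_{t=0},
\]
and we abbreviate $q_t(\Psi):=q_t(\Psi,\Psi)$.

\begin{lemma}\label{lem:twist}
For $\Psi\in H^s$, the function $t\mapsto q_t(\Psi)$ is $C^2$, and $|\partial_t^jq_t(\Psi)|\leq C\|\Psi\|_{H^s}^2$.
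\end{lemma}

\begin{proof}
By scaling, the Lipschitz constants of the maps $\partial_t^j\phi_t$ do not depend on $L$. They are bounded uniformly in $|t|\leq1$ and in the direction. Hence $\ell_t(x,y):=|\phi_t(x)-\phi_t(y)|$ satisfies
\begin{equation}\label{eq:distance}
\ell_t(x,y)\geq C^{-1}|x-y|,\qquad|\partial_t^j\ell_t(x,y)|\leq C|x-y|.
\end{equation}
We change variables by $\phi_t$ in each term of $q_t$. No Jacobian appears. The Coulomb potential between two particles at $x$ and $y$, whether electrons or nuclei, becomes $1/\ell_t(x,y)$. Its $t$-derivatives are bounded by $C/|x-y|$, which is controlled by Kato's inequality~\eqref{eq:Kato}. Regard $\Psi$ as a function $\psi$ of $x_i$, the other variables being fixed. By~\eqref{eq:kernel}, the term $T_i$ becomes
\begin{equation}\label{eq:twistedT}
\frac12\int\big|(D\phi_t)^{-\mathsf T}\nabla\psi\big|^2\quad\textbf{(NR)},\qquad\iint|\psi(x)-\psi(y)|^2\,\kappa(\ell_t(x,y))\,\dd x\,\dd y\quad\textbf{(SR)}.
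\end{equation}
The matrix $(D\phi_t)^{-\mathsf T}$ and its $t$-derivatives are bounded. By~\eqref{eq:distance} and~\eqref{eq:Bessel},
\begin{equation}\label{eq:dkernel}
|\partial_t^j\kappa(\ell_t(x,y))|\leq C|x-y|^{-4}e^{-d|x-y|}.
\end{equation}
The lemma follows from~\eqref{eq:Kato} and dominated convergence.
\end{proof}

\subsection{Products of ground states}\label{sec:products}

We use the coordinates $\xi_i$ attached to the submolecules: $x_i=U\xi_i$ for $i\leq N_1$, and $x_i=Le_1+V\xi_i$ for $i>N_1$. Elements of $\cG:=\cG_1\otimes\cG_2$ are regarded as functions of $\xi$. In these coordinates,
\[
H_\tau=H^{(1)}+H^{(2)}+I_g,\qquad I_g(\xi):=\alpha\iint\frac{\dd\rho_1^\xi(x)\,\dd\rho_2^\xi(y)}{|Le_1+Vy-Ux|}.
\]
Here $\rho^\xi_k$ consists of the charges $\cZ_k$ at $Y_k$ and of a charge $-1$ at each of the $N_k$ corresponding points $\xi_i$. Its total charge is zero. We put $I^{(j)}:=\partial_t^jI_{g_t}|_{t=0}$, the derivative being taken at fixed $\xi$.

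Let $\theta:[0,\infty)\to[0,\frac\pi2]$ be smooth, equal to $0$ on $[0,\frac1{16}]$ and to $\frac\pi2$ on $[\frac18,\infty)$. With $\theta_k(x):=\theta(|x-o_k|/L)$, set
\begin{equation}\label{eq:partition}
\zeta_k:=\cos\theta_k\quad(k=1,2),\qquad\zeta_0:=\sin\theta_1\sin\theta_2,\qquad J_\beta:=\prod_{i=1}^N\zeta_{\beta_i}(x_i)\quad\text{for }\beta\in\{0,1,2\}^N.
\end{equation}
Then $\sum_\beta J_\beta^2=1$. We write $J$ for the function $J_\beta$ with $\beta_i=1$ for $i\leq N_1$ and $\beta_i=2$ for $i>N_1$. It is supported where all $|\xi_i|\leq L/8$, and equals $1$ where all $|\xi_i|\leq L/16$. Thus $(1-J)e^{-a|\xi|}$ is exponentially small in $W^{1,\infty}$, and Lemma~\ref{lem:isolated}(b) gives
\begin{equation}\label{eq:tail}
\|(1-J)\Phi\|_{H^s}\leq Ce^{-dL}\|\Phi\|,\qquad\|J\Phi\|_{H^s}\leq C\|\Phi\|\qquad(\Phi\in\cG).
\end{equation}

\begin{lemma}[Multipole expansion]\label{lem:multipole}
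Uniformly for normalized $\Phi\in\cG$,
\[
\|I^{(j)}J\Phi\|=O(L^{-3}),\qquad\langle J\Phi,I^{(j)}J\Phi\rangle=L^{-p}F^{(j)}+O(L^{-p-1}).
\]
\end{lemma}

\begin{proof}
For $|x|,|y|\leq L/8$, Taylor's formula reads
\[
\frac1{|Le_1+Vy-Ux|}=\sum_{n+m<p}\frac{(-Ux)^{\otimes n}\otimes(Vy)^{\otimes m}}{n!\,m!\,L^{n+m+1}}\cdot\nabla^{n+m}\frac1{|z|}\bigg|_{z=e_1}+\frac1L\,R\Big(\frac{Vy-Ux}L\Big),
\]
with $|\nabla^jR(z)|\leq C|z|^{p-j}$. Along $g_t$, the last term and its first two derivatives are therefore bounded by $CL^{-p-1}(|x|+|y|)^p$. By induction on $n$,
\begin{equation}\label{eq:traceless}
(-1)^n|x|^{2n+1}\nabla^n|x|^{-1}=(2n-1)!!\,x^{\otimes n}+\text{terms containing a Kronecker delta}.
\end{equation}
The terms with a delta vanish upon contraction with a traceless tensor such as $\nabla^{n+m}|z|^{-1}$. We integrate against $\rho_1^\xi\otimes\rho_2^\xi$. By neutrality the terms with $n=0$ or $m=0$ drop out, and on $\supp J$ we get
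\begin{equation}\label{eq:Iexp}
I_g=\sum_{\substack{n,m\geq1\\ n+m<p}}L^{-n-m-1}\,\cF^{(n,m)}\Big(U\cM^{(n)}_{\rho_1^\xi},V\cM^{(m)}_{\rho_2^\xi}\Big)+O\big(L^{-p-1}(1+|\xi|)^p\big).
\end{equation}
This expansion may be differentiated twice along $g_t$. Its coefficients are polynomials in $\xi$ and $\Phi$ decays exponentially, so the first estimate follows.

For the second one, we may remove $J$ from the expectations of these polynomials, with an exponentially small error. By \textbf{(Poles-lead)}, the expectation of $\cM^{(n)}_{\rho_k^\xi}$ in any normalized state of $\cG_k$ is $0$ for $n<n_k$ and $\cM_k$ for $n=n_k$. By polarization, its compression to $\cG_k$ is then $0$, respectively $\cM_k$ times the identity. Each term of the sum in~\eqref{eq:Iexp} other than $(n_1,n_2)$ has $n<n_1$ or $m<n_2$. By bilinearity, the compression of the sum to $\cG_1\otimes\cG_2$ is thus the scalar $L^{-p}F(g)$, for every $g$.
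\end{proof}

The next lemma describes the forms $q^{(j)}$ relative to the finite-dimensional space
\[
\cX:=\{Q_NJ\Phi:\Phi\in\cG\}.
\]

\begin{lemma}\label{lem:blocks}
Let $\Xi\in\cX$, and let $r\in H^s$ be antisymmetric and orthogonal to $\cX$ in $L^2$. Then
\begin{align}
q^{(j)}(\Xi)&=\big(L^{-p}F^{(j)}+O(L^{-p-1})\big)\|\Xi\|^2,\label{eq:diag}\\
|q^{(j)}(r,\Xi)|&\leq CL^{-3}\|r\|_{H^s}\|\Xi\|,\label{eq:offdiag}\\
q_0(r)&\geq\gamma\|r\|_{H^s}^2.\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
We first show that, for $\Psi\in H^s$ and normalized $\Phi\in\cG$,
\begin{equation}\label{eq:key}
q^{(j)}(\Psi,J\Phi)=\langle\Psi,I^{(j)}J\Phi\rangle+O(e^{-dL})\|\Psi\|_{H^s}.
\end{equation}
For $j=0$, the error is $\langle\Psi,(H^{(1)}+H^{(2)}-E_\infty)(J-1)\Phi\rangle$, and~\eqref{eq:tail} applies. Let $j\geq1$. On $\supp J$ the twist moves each submolecule rigidly, together with its electrons. The potential therefore contributes exactly $\langle\Psi,I^{(j)}J\Phi\rangle$. In the \textbf{(NR)} case the kinetic terms~\eqref{eq:twistedT} contribute nothing, because $D\phi_t$ is orthogonal on $B_k$. In the \textbf{(SR)} case, $\ell_t(x,y)$ is independent of $t$ for $x,y\in B_k$. The differentiated integrand thus vanishes unless one of $x,y$ is within $L/8$ of $o_k$ and the other is outside $B_k$. Then $|x-y|\geq L/8$, so~\eqref{eq:dkernel} and the Cauchy--Schwarz inequality bound the contribution by $Ce^{-dL}\|\Psi\|$. This proves~\eqref{eq:key}.

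By homogeneity we may take $\Xi=\nu Q_NJ\Phi$, with $\|\Phi\|=1$ and $\nu^2=\binom N{N_1}$. This is a sum of $\nu^2$ signed and permuted copies of $\nu^{-1}J\Phi$ with disjoint supports. Hence
\[
\nu\,\Xi=J\Phi\ \text{ on }\supp J,\qquad\|\Xi\|=\|J\Phi\|=1+O(e^{-dL}),\qquad\|\Xi\|_{H^s}\leq C.
\]
For antisymmetric $\Psi$, permutation invariance gives $q^{(j)}(\Psi,\Xi)=\nu q^{(j)}(\Psi,J\Phi)$. Now~\eqref{eq:diag} and~\eqref{eq:offdiag} follow from Lemma~\ref{lem:multipole} and from~\eqref{eq:key} with $\Psi=\Xi$ and $\Psi=r$.

For~\eqref{eq:gap} we apply the localization inequality~\eqref{eq:localization} to $r$. Suppose that $\beta$ has $m$ entries equal to $1$ and $n$ entries equal to $2$. The function $J_\beta r$ is antisymmetric in each of these two groups of variables. If $(m,n)\neq(N_1,N_2)$, Lemma~\ref{lem:isolated}(a) gives
\[
\langle J_\beta r,H_\beta J_\beta r\rangle\geq(E_\infty+\gamma)\|J_\beta r\|^2.
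\]
If $(m,n)=(N_1,N_2)$, we may permute the variables so that $J_\beta=J$. Since $\langle Jr,\Phi\rangle=\langle r,Q_NJ\Phi\rangle=0$ for all $\Phi\in\cG$, the same bound holds by Lemma~\ref{lem:isolated}(b). Summing over $\beta$ gives $q_0(r)\geq(\gamma-C/L)\|r\|^2$. A convex combination of this inequality and the lower bound in~\eqref{eq:form} yields~\eqref{eq:gap}.
\end{proof}

\subsection{Conclusion of the proof}

Decompose a normalized antisymmetric $\Psi\in H^s$ as $\Psi=\Xi+r$, with $\Xi\in\cX$ and $r\perp\cX$. Since $\|\Xi\|^2=1-\|r\|^2$ and $p\geq3$, Lemma~\ref{lem:blocks} gives
\begin{equation}\label{eq:master}
\boxed{q^{(j)}(\Psi)=L^{-p}F^{(j)}+q^{(j)}(r)+O\big(L^{-p-1}+L^{-3}\|r\|_{H^s}\big).}
\end{equation}
Choosing $j=0$ and $r=0$, we find
\begin{equation}\label{eq:upper}
\cE_L(g)-E_\infty\leq L^{-p}F(g)+CL^{-p-1}.
\end{equation}
By~\eqref{eq:gap} and the min-max principle, the essential spectrum of $H_\tau$ on antisymmetric functions lies in $[E_\infty+\gamma,\infty)$. So, for $L$ large, there is a normalized ground state. We take it as $\Psi$. Comparing~\eqref{eq:master} with~\eqref{eq:upper}, we obtain
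\[
\gamma\|r\|_{H^s}^2\leq q_0(r)\leq C\big(L^{-p-1}+L^{-3}\|r\|_{H^s}\big).
\]
As $p\leq5$, we have $L^{-6}\leq L^{-p-1}$. Both $\|r\|_{H^s}^2$ and $L^{-3}\|r\|_{H^s}$ are therefore $O(L^{-p-1})$. By Lemma~\ref{lem:twist}, so is $q^{(j)}(r)$, and~\eqref{eq:master} becomes
\begin{equation}\label{eq:final}
q^{(j)}(\Psi)=L^{-p}F^{(j)}+O(L^{-p-1}),\qquad j=0,1,2.
\end{equation}
The case $j=0$ is~\eqref{eq:expansion}. Next, the variational principle gives
\[
\cE_L(g_t)-E_\infty\leq q_t(\Psi),\qquad\text{with equality at }t=0.
\]
By Lemma~\ref{lem:twist}, this implies $\cE_L(g_t)\leq\cE_L(g)+C|t|$ for all $g$ and all directions, so $\cE_L$ is Lipschitz. It also shows that, if $g$ is a local minimum of $\cE_L$, then $t=0$ is a local minimum of $q_t(\Psi)$. In that case $q^{(1)}(\Psi)=0$ and $q^{(2)}(\Psi)\geq0$, and~\eqref{eq:final} yields~\eqref{eq:almoststable}.\qed

\section{Proof of Proposition~\ref{prop:classical}: the multipolar interaction}\label{sec:classical}

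Exchanging the two submolecules changes the formula for $F$ at most by a sign, and any non-zero constant factor can be absorbed into $\cM_1$. We may thus assume that $n_1\leq n_2$, so that either $n_1=1$ or $n_1=n_2=2$. By~\eqref{eq:traceless}, the potential $\cM_2\cdot\nabla^{n_2}|z|^{-1}$ is a non-zero multiple of
\[
\varphi(z):=\frac{\cM_2(z,\dots,z)}{|z|^{2n_2+1}}.
\]
This function is harmonic on $\R^3\setminus\{0\}$ and homogeneous of degree $-n_2-1$. After absorbing the constants,
\[
F(U,V)=U\cM_1\cdot\nabla^{n_1}(\varphi\circ V^{-1})(e_1).
\]

\subsection{One of the submolecules has a dipole}

Let $n_1=1$. We may assume that $|\cM_1|=1$. Then
\[
F(U,V)=f(u,w):=u\cdot\nabla\varphi(w),\qquad u:=V^{-1}U\cM_1,\quad w:=V^{-1}e_1.
\]
The map $(U,V)\mapsto(u,w)$ is a submersion of $G$ onto $S^2\times S^2$ with connected fibers. It sends stable points of $F$ to stable points of $f$, and preimages of connected sets are connected. It is therefore enough to prove the proposition for $f$.

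Suppose that $\nabla\varphi(w)=0$ at some $w\in S^2$, and let $S:=\nabla^2\varphi(w)$. We claim that
\begin{equation}\label{eq:ranktwo}
S\text{ maps $w^\perp$ bijectively onto itself.}
\end{equation}
By homogeneity, $\varphi(w)=0$ and $Sw=0$. The polynomial $\cM_2(z,\dots,z)=|z|^{2n_2+1}\varphi(z)$ thus has gradient $0$ and Hessian $S$ at $w$. For $n_2=1$ this is impossible. For $n_2=2$ it gives $S=2\cM_2\neq0$. For $n_2=3$ it gives $S=6\cM_2(w,\cdot,\cdot)$, which is non-zero by~\eqref{eq:octopole}. A non-zero symmetric traceless matrix has rank at least two, and~\eqref{eq:ranktwo} follows.

By~\eqref{eq:ranktwo}, the zeros of $\nabla\varphi$ on $S^2$ are isolated, hence finite in number, and their complement is connected. Over each $w$ in this complement, the set $\{f<0\}$ consists of the open hemisphere centered at $-\nabla\varphi(w)/|\nabla\varphi(w)|$. This center depends continuously on $w$, so $\{f<0\}$ is connected.

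Now let $(u,w)$ be stable. If $\nabla\varphi(w)\neq0$, stability in $u$ forces $u$ to be the center of that hemisphere, so $f(u,w)<0$. If $\nabla\varphi(w)=0$, the Hessian of $f$ on a tangent vector $(\dot u,\dot w)\in u^\perp\times w^\perp$ equals $2\dot u\cdot S\dot w$ plus a term independent of $\dot u$. By~\eqref{eq:ranktwo}, we can choose $\dot w$ such that $S\dot w$ is a non-zero vector of $u^\perp\cap w^\perp$. The choice $\dot u=-\lambda S\dot w$ with $\lambda$ large makes the Hessian negative. This case therefore does not occur.

\subsection{Two quadrupoles}

Let $n_1=n_2=2$. In matrix notation,
\[
F(U,V)=\tr\big(U\cM_1U^{\mathsf T}\,W\big),\qquad W=W(V):=\nabla^2(\varphi\circ V^{-1})(e_1).
\]
With $b:=V\cM_2V^{\mathsf T}$, differentiating $|z|^{-5}\,z\cdot bz$ twice gives
\begin{equation}\label{eq:W}
W_{11}=12b_{11},\qquad W_{1i}=-8b_{1i},\qquad W_{ij}=2b_{ij}-5b_{11}\delta_{ij}\qquad(i,j\in\{2,3\}).
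\end{equation}
In particular, $W$ is symmetric, traceless and never zero.

\subsubsection*{\bf Step 1. If $U$ is stable for $F(\cdot,V)$, then $F(U,V)<0$}
We use the classical description of the critical points of such a trace, see for instance~\cite{Brockett}. Criticality means that $\tr(A[U\cM_1U^{\mathsf T},W])=0$ for all antisymmetric $A$, that is, $U\cM_1U^{\mathsf T}$ and $W$ commute. Let $a_i$ and $w_i$ be their eigenvalues in a common orthonormal eigenbasis. Multiplying $U$ on the left by the rotation of angle $t$ in the $(i,j)$ plane changes $F$ by
\begin{equation}\label{eq:swap}
-(a_i-a_j)(w_i-w_j)\sin^2t.
\end{equation}
Stability thus gives $(a_i-a_j)(w_i-w_j)\leq0$ for all three pairs $i<j$. Neither matrix is a multiple of the identity, so at most one pair has $a_i=a_j$ and at most one has $w_i=w_j$. One of the three products is therefore negative. Since the traces vanish,
\[
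3F(U,V)=3\sum_ia_iw_i=\sum_{i<j}(a_i-a_j)(w_i-w_j)<0.
\]
In particular, $F$ is negative at its stable points.

\subsubsection*{\bf Step 2. Every component $\cO$ of $\{F<0\}$ meets every slice $\SO(3)\times\{V\}$}
The set of those $V$ whose slice meets $\cO$ is open and non-empty. We show that it is closed. Let $V_n$ belong to it, with $V_n\to V$. The function $F(\cdot,V_n)$ is negative on the open set $\{U:(U,V_n)\in\cO\}$ and zero on its boundary, so it has a local minimum $U_n$ there. Along a subsequence $U_n\to U$, and $U$ is stable for $F(\cdot,V)$. By Step~1, $(U,V)$ belongs to $\overline\cO\cap\{F<0\}=\cO$.

\subsubsection*{\bf Step 3. One connected slice}
It remains to find a single $V$ for which $\{U:F(U,V)<0\}$ is connected. Let $w_1\geq w_2\geq w_3$ now be the ordered eigenvalues of $W(V)$, and put $\eps(V):=w_2/(w_1-w_3)$. If $V$ is such that $b=\diag(b_1,b_2,b_3)$, then~\eqref{eq:W} gives
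\[
W=\diag(12b_1,\ 2b_2-5b_1,\ 2b_3-5b_1).
\]
Thus $\eps<0$ when $b_1$ is the largest eigenvalue of $\cM_2$, and $\eps>0$ when it is the smallest. By continuity, $\eps(V)$ takes all values near $0$.

We multiply $U$ on both sides by fixed rotations, and $W$ by a positive number, so that
\[
\cM_1=\diag(a_1,a_2,a_3),\quad a_1\leq a_2\leq a_3,\qquad W=\diag(1-\eps,\,2\eps,\,-1-\eps).
\]
Note that $a_1<0<a_3$. For small $\eps$, the entries of $W$ are strictly decreasing. By Step~1, at a local minimum of $F(\cdot,V)$ the matrix $U\cM_1U^{\mathsf T}$ is then diagonal with non-decreasing entries, so it equals $\cM_1$. The set of such $U$ is either the group $D$ of the four diagonal rotations or, if $\cM_1$ has a double eigenvalue, two circles that both meet $D$. The function $F(\cdot,V)$ is constant on this set. Every component of $\{F(\cdot,V)<0\}$ contains a local minimum, and hence a point of $D$.

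By~\eqref{eq:swap}, the maxima of $F(\cdot,V)$ over the rotations about the first and the third axis are, respectively,
\[
a_1-a_2+3\eps a_3\qquad\text{and}\qquad a_2-a_3+3\eps a_1.
\]
We choose $V$ with $\eps$ small, positive if $a_1<a_2$ and negative if $a_1=a_2$. Both maxima are then negative. The identity is thus joined, within $\{F(\cdot,V)<0\}$, to the half-turns about these two axes. These half-turns generate $D$, and $F(\cdot,V)$ is invariant under right multiplication by $D$. So all of $D$ lies in one component, which is then the only one.\qed

\appendix

\section{Some properties of the kinetic energy}\label{app:kinetic}

We quote three classical facts. First, by~\cite[Theorem~7.12]{LL}, in the \textbf{(SR)} case and for $\psi\in H^{1/2}(\R^3)$,
\begin{equation}\label{eq:kernel}
\langle\psi,T\psi\rangle=\iint|\psi(x)-\psi(y)|^2\kappa(|x-y|)\,\dd x\,\dd y,\qquad\kappa(r):=\frac{K_2(r)}{4\pi^2r^2},
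\end{equation}
where $K_2$ is the modified Bessel function. Second, $(r^{-n}K_n)'=-r^{-n}K_{n+1}$ and $0<K_n(r)\leq C_nr^{-n}e^{-r/2}$ for $n\geq1$, see~\cite[Sections~9.6 and~9.7]{AbSt}. Hence
\begin{equation}\label{eq:Bessel}
|\kappa^{(j)}(r)|\leq Cr^{-4-j}e^{-r/2},\qquad j=0,1,2.
\end{equation}
Third, Kato's inequality (see~\cite{Herbst}) and the massless case of~\cite[Theorem~7.12]{LL} state that
\begin{equation}\label{eq:Kato}
\frac2\pi\int\frac{|\psi(x)|^2}{|x|}\,\dd x\leq\langle\psi,\sqrt{-\Delta}\,\psi\rangle=\frac1{2\pi^2}\iint\frac{|\psi(x)-\psi(y)|^2}{|x-y|^4}\,\dd x\,\dd y.
\end{equation}
We also use freely the elementary bound $\|f\Psi\|_{H^s}\leq C\|f\|_{W^{1,\infty}}\|\Psi\|_{H^s}$.

The next lemma is the IMS formula. For its relativistic versions, see~\cite{LY,BHHV}.

\begin{lemma}\label{lem:IMS}
Let $H=H_n(Y,\cZ)$ with $n\leq N$, let $\Psi\in H^s$, and let $f$ be real, bounded and Lipschitz on $\R^{3n}$. Then $\Lambda:=\langle f\Psi,Hf\Psi\rangle-\Re\langle f^2\Psi,H\Psi\rangle$ satisfies $|\Lambda|\leq C\|\nabla f\|_\infty^2\|\Psi\|^2$. If $f>0$ and $\|\nabla\log f\|_\infty\leq a\leq\frac14$, then also $|\Lambda|\leq Ca^2\|f\Psi\|^2$.
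\end{lemma}

\begin{proof}
The potential cancels. In the \textbf{(NR)} case, $\Lambda=\frac12\int|\nabla f|^2|\Psi|^2$. In the \textbf{(SR)} case, \eqref{eq:kernel} gives
\[
\Lambda=\sum_{i=1}^n\iint\kappa(|h|)\,\big(f(x')-f(x)\big)^2\,\Re\big(\overline{\Psi(x)}\Psi(x')\big)\,\dd x\,\dd h,
\]
where $x'$ is $x$ with $x_i$ replaced by $x_i+h$, and spins are summed. The square is at most $\|\nabla f\|_\infty^2|h|^2$. Under the second hypothesis it is also at most $a^2|h|^2e^{a|h|}f(x)f(x')$. Both claims follow from the Cauchy--Schwarz inequality in $x$, since $\int\kappa(|h|)|h|^2e^{|h|/4}\,\dd h<\infty$.
\end{proof}

We draw two consequences. The first is that
\begin{equation}\label{eq:form}
C^{-1}\|\Psi\|_{H^s}^2-C\|\Psi\|^2\leq\langle\Psi,H\Psi\rangle\leq C\|\Psi\|_{H^s}^2,
\end{equation}
where $C$ depends on $Y$ only through a lower bound $\delta$ on the distances between nuclei. In particular, \eqref{eq:form} holds uniformly for $H_\tau$ when $L$ is large. Only the lower bound in the \textbf{(SR)} case is not immediate from~\eqref{eq:Kato}. To prove it, take a partition $\sum_m\eta_m^2=1$ of $\R^3$, with $|\nabla\eta_m|\leq C/\delta$, such that $\eta_m$ vanishes within $\delta/4$ of every nucleus but the $m$-th. With $\mu:=\frac\pi2\alpha\max_mZ_m<1$, inequality~\eqref{eq:Kato} and the computation above give
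\[
\sum_m\frac{\alpha Z_m}{|x-y_m|}\leq\sum_m\eta_m\frac{\alpha Z_m}{|x-y_m|}\eta_m+C\leq\mu\sum_m\eta_mT\eta_m+C\leq\mu T+C.
\]

The second consequence concerns the partition~\eqref{eq:partition}. Let $H_\beta$ be the sum over $k=1,2$ of the Hamiltonians formed by the nuclei of the $k$-th submolecule and the electrons with $\beta_i=k$. Then, for $L$ large,
\begin{equation}\label{eq:localization}
\langle\Psi,H_\tau\Psi\rangle\geq\sum_\beta\langle J_\beta\Psi,H_\beta J_\beta\Psi\rangle-\frac CL\|\Psi\|^2.
\end{equation}
Indeed, by Lemma~\ref{lem:IMS}, inserting the partition costs $O(L^{-2})\|\Psi\|^2$. The only negative terms of $H_\tau-H_\beta$ are attractions between an electron and a nucleus of a submolecule to which it is not assigned. On $\supp J_\beta$, these two particles are at least $L/32$ apart.

The same proof gives~\eqref{eq:localization} for a single submolecule centered at the origin. In that case $\zeta_2$ is omitted, $\zeta_0=\sin\theta_1$, and $L$ is a free large parameter.

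\section{Proof of Lemma~\ref{lem:isolated}}\label{app:isolated}

(a) We first recall why $E^{(k)}_{n+1}\leq E^{(k)}_n$. Take a compactly supported $n$-electron state with energy close to $E^{(k)}_n$, and a compactly supported one-electron state with small kinetic energy, placed far away. Their antisymmetrized product has $n+1$ terms, any two of which have disjoint supports in two of the variables. Since each $T_i$ acts on only one variable, there are no cross terms. The energy of the product is therefore arbitrarily close to $E^{(k)}_n$.

If $(m,n)$ is as in (a), then $m<N_1$ or $n<N_2$. In the first case, monotonicity and \textbf{(Neutr)} give $E^{(1)}_m+E^{(2)}_n\geq E^{(1)}_m+E^{(2)}_{N-m}>E_\infty$. The second case is symmetric.

(b) Write $H:=H^{(k)}$ and $E:=E^{(k)}_{N_k}$. Applying (a) with the other submolecule neutral, we find $\sigma>0$ such that $E^{(k)}_n\geq E+2\sigma$ for all $n<N_k$. Let $J_*:=\prod_{i=1}^{N_k}\zeta_1(x_i)$. For a fixed large $L$, the one-molecule version of~\eqref{eq:localization} gives, on antisymmetric functions,
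\begin{equation}\label{eq:binding}
H-E\geq2\sigma(1-J_*^2)-C/L\geq\sigma-2\sigma J_*^2.
\end{equation}
By Rellich's theorem, multiplication by $J_*$ is compact from $H^s$ to $L^2$. Adding $2\sigma J_*^2$ to $H$ thus leaves the essential spectrum unchanged, so the latter lies in $[E+\sigma,\infty)$. Hence $E$ is an isolated eigenvalue of finite multiplicity.

The decay follows by Agmon's argument~\cite{Agmon}. Let $\Phi\in\cG_k$ and $f:=e^{a\min(|x|,R)}$, with $a\leq\frac14$. By~\eqref{eq:binding}, the eigenvalue equation and Lemma~\ref{lem:IMS},
\[
\sigma\|f\Phi\|^2-2\sigma\|J_*f\Phi\|^2\leq\langle f\Phi,(H-E)f\Phi\rangle\leq Ca^2\|f\Phi\|^2.
\]
Since $J_*$ has compact support, $\|J_*f\Phi\|$ is bounded uniformly in $R$. For $a$ small, so is $\|f\Phi\|$, and then so is $\|f\Phi\|_{H^s}$, by~\eqref{eq:form}. Letting $R\to\infty$ shows that $e^{a|x|}\Phi\in H^s$.\qed

\end{document}
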